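# A short, chaining-free proof that universal confidence sets shrink at the parametric rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wasserman, Ramdas and Balakrishnan proved that, in a regular parametric model, the split likelihood ratio confidence set has diameter $O_p(\sqrt{\log(1/\alpha)/n})$. Their proof rests on bracketing entropy, the Wong–Shen inequality and a local expansion of the likelihood. We prove the theorem from first principles under the same assumptions. A two-point argument replaces each centred log-likelihood term by a random linear function, after which it remains only to complete a square. The proof also gives an explicit bound for every sample size.

## 1. The theorem

Let $Y_1,\dots,Y_{2n}$ be i.i.d. from $P_{\theta^*}$, a member of a family $(P_\theta)_{\theta\in\Theta}$ with densities $p_\theta$ with respect to a measure $\mu$. Let $\hat\theta\in\Theta$ be an estimator computed from $Y_{n+1},\dots,Y_{2n}$. For $\alpha\in(0,1)$, the universal confidence set of [1] is

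$$
C_n=\{\theta\in\Theta:\ T_n(\theta)\le 1/\alpha\},\qquad
T_n(\theta)=\frac{\mathcal L(\hat\theta)}{\mathcal L(\theta)},\qquad
\mathcal L(\theta)=\prod_{i=1}^n p_\theta(Y_i).
$$

Its coverage [1, Theorem 1] takes one line and needs no assumptions. Given $\hat\theta$, the event $R=\{\mathcal L(\theta^*)<\alpha\mathcal L(\hat\theta)\}$ has probability $\int_R\mathcal L(\theta^*)\,d\mu^n\le\alpha\int\mathcal L(\hat\theta)\,d\mu^n=\alpha$.

The substantial proof in [1] is that of the diameter bound, which is Theorem 5 of the arXiv version. Its assumptions are as follows, with $|\cdot|$ the Euclidean norm.

**(A1)** $P_\theta\ne P_{\theta^*}$ for $\theta\neq\theta^*$, and the model is differentiable in quadratic mean at $\theta^*$:

$$
\int\Big[\sqrt{p_\theta}-\sqrt{p_{\theta^*}}-\tfrac12(\theta-\theta^*)^{T}s_{\theta^*}\sqrt{p_{\theta^*}}\Big]^2d\mu=o(|\theta-\theta^*|^2).
$$

**(A2)** $\Theta\subset\mathbb R^d$ is compact, and $|\log p_s(y)-\log p_t(y)|\le\ell(y)\,|s-t|$ for all $s,t\in\Theta$, where $B:=\sup_\theta P_\theta\ell^2<\infty$.

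**(A3)** The Fisher information $I=P_{\theta^*}s_{\theta^*}s_{\theta^*}^T$ is nonsingular.

**Theorem.** *Assume (A1)–(A3). There are a constant $a>0$, depending only on the model and $\theta^*$, and random variables $W_n\ge0$ with $\mathbb EW_n\le 8\pi dB/a$, such that for all $n\ge1$, all $\alpha\in(0,1)$ and all $\theta\in C_n$,*

$$
|\theta-\theta^*|^2\ \le\ \frac{2\log(1/\alpha)+4W_n}{an}+\Big(1+\frac{2B}{a}\Big)|\hat\theta-\theta^*|^2. \tag{1}
$$

*In particular, if $|\hat\theta-\theta^*|=O_p(n^{-1/2})$, then*

$$
\operatorname{diam}C_n=O_p\Big(\sqrt{\log(1/\alpha)/n}\Big).
$$

*This holds for each $\alpha$, and uniformly over $\alpha\in(0,\alpha_0]$ for any $\alpha_0<1$.*

## 2. Previous proofs and what is new

**The original proof** [1, Appendix A] has four stages:

1. It compares Hellinger and Euclidean distance.
2. It bounds a local bracketing-entropy integral, separately at small and large scales.
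3. It applies the likelihood-ratio inequality of Wong and Shen [2, Theorem 2].
4. It controls $\mathcal L(\hat\theta)$ by a local expansion, using [3, Lemma 19.31].

The results cited in the last two stages are both proved by chaining with brackets.

**The standard alternative**, and the simplest route previously known to me, is the rate argument for M-estimators [3, Theorem 5.52 and Corollary 5.53]. It splits the parameter space into dyadic shells ("peeling") and applies a chaining maximal inequality on each shell.

Later work on the size of such sets includes the following. Takatsu and Kuchibhotla [4, Section 5] bound the diameters of general sample-splitting sets, taking a maximal inequality as a hypothesis. Wang and Ramdas [5, Section 2.3] deduce diameter bounds from a uniform growth inequality, which is likewise a hypothesis of their general theorem. Dunn, Ramdas, Balakrishnan and Wasserman [6] compute the set exactly in the Gaussian location model.

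**What is new** is a complete proof that uses no covering numbers, chaining, peeling, symmetrization, concentration inequality or limit theorem. Section 3 invokes no result from the literature. The empirical-process theory is replaced by the elementary inequality (3) below. The same argument gives the finite-sample bound (1).

**Credit for ideas.** Replacing summands one at a time is the method used for the contraction inequalities of Meir and Zhang [7] and Maurer [8]. Our lemma could also be derived from symmetrization and Maurer's argument. We shorten that route by comparing with a maximizer of the remaining terms, which removes the ghost sample, the random signs and the supremum over pairs. Subtracting a quadratic to avoid peeling is the "offset" idea of Liang, Rakhlin and Sridharan [9]. Bounding a criterion process by quadratics with random remainders appears in Kim and Pollard [10] and Spokoiny [11], where it is done with empirical-process theory.

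## 3. The proof

**Lemma.** *Let $\Theta\subset\mathbb R^d$ be compact. Let $(X_i,L_i)$, $1\le i\le n$, be independent pairs, each consisting of a random function on $\Theta$ and a square-integrable random variable $L_i\ge 0$. Suppose that, for all $s,t\in\Theta$,*

$$
\mathbb EX_i(t)=0,\qquad |X_i(s)-X_i(t)|\le L_i|s-t|.
$$

*Then, for every $\lambda>0$,*

$$
\mathbb E\max_{\theta\in\Theta}\Big\{\sum_{i}X_i(\theta)-\lambda|\theta|^2\Big\}\le\frac{\pi d}{2\lambda}\sum_i\mathbb EL_i^2 .
$$

*Proof.* Let $G_1,\dots,G_n$ be i.i.d. $N(0,2\pi I_d)$ vectors, independent of everything else. The variance is chosen so that $\mathbb E\langle G_i,v\rangle_+=|v|$ for every $v\in\mathbb R^d$, where $x_+=\max(x,0)$. All maxima below are measurable by continuity, and integrable by the Lipschitz bound and compactness.

We claim that, for every nonrandom continuous $A:\Theta\to\mathbb R$,

$$
\mathbb E\max_\theta\{A(\theta)+X_i(\theta)\}\ \le\ \mathbb E\max_\theta\{A(\theta)+\langle L_iG_i,\theta\rangle\}. \tag{2}
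$$

Let $t$ maximize $A$. For any $s\in\Theta$ and $z\in\mathbb R^d$,

$$
\max_\theta\{A(\theta)+\langle z,\theta\rangle\}\ \ge\ A(s)+\langle z,t\rangle+\langle z,s-t\rangle_+ . \tag{3}
$$

To see this, take $\theta=s$ if $\langle z,s-t\rangle\ge0$, and $\theta=t$ otherwise. Now put $z=L_iG_i$ and average over $G_i$ alone:

$$
\mathbb E_{G_i}\max_\theta\{A(\theta)+\langle L_iG_i,\theta\rangle\}\ \ge\ A(s)+L_i|s-t|\ \ge\ A(s)+X_i(s)-X_i(t).
$$

Maximize over $s$ and take expectations. Since $t$ is nonrandom, $\mathbb EX_i(t)=0$, and (2) follows.

Apply (2) for $i=1,\dots,n$ in turn, conditionally on all variables with index other than $i$, to

$$
A(\theta)=\sum_{j<i}\langle L_jG_j,\theta\rangle+\sum_{j>i}X_j(\theta)-\lambda|\theta|^2 .
$$

With $Z=\sum_iL_iG_i$, this gives

$$
\mathbb E\max_\theta\Big\{\sum_iX_i(\theta)-\lambda|\theta|^2\Big\}
\le\mathbb E\max_\theta\{\langle Z,\theta\rangle-\lambda|\theta|^2\}
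\le\frac{\mathbb E|Z|^2}{4\lambda}
=\frac{2\pi d}{4\lambda}\sum_i\mathbb EL_i^2,
$$

where the second inequality comes from completing the square. ∎

*Proof of the Theorem.* Translate so that $\theta^*=0$. By (A2), at a point where $\ell<\infty$ the densities are either all positive or all zero. After deleting a set that is null for every $P_\theta$, we may therefore assume that they are all positive. Put

$$
f_\theta=\log\frac{p_\theta}{p_0},\qquad K(\theta)=-P_0f_\theta,\qquad h(\theta)=\|\sqrt{p_\theta}-\sqrt{p_0}\|_{L^2(\mu)}.
$$

By (A2), $K$ is Lipschitz with constant $P_0\ell$.

**Step 1: the mean.** For real $x$,

$$
(e^{x/2}-1)^2\ \le\ e^x-1-x\ \le\ \tfrac12x^2(1+e^x).
$$

The left inequality rearranges to $e^{x/2}\ge1+x/2$, and the right one follows from Taylor's theorem. Substitute $x=f_\theta$ and integrate against $P_0$. Since $P_0e^{f_\theta}=1$,

$$
h(\theta)^2\le K(\theta)\le\tfrac12\big(P_0f_\theta^2+P_\theta f_\theta^2\big)\le B|\theta|^2 .
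$$

By (A1) and the triangle inequality, $h(\theta)=\frac12(\theta^TI\theta)^{1/2}+o(|\theta|)$. So by (A3), the ratio $K(\theta)/|\theta|^2$ is bounded away from zero for $0<|\theta|<\delta$, for some $\delta>0$. On the compact set $\{\theta\in\Theta:|\theta|\ge\delta\}$ the ratio is continuous, and it is positive by identifiability. Hence there is an $a>0$ with

$$
a|\theta|^2\le K(\theta)\le B|\theta|^2\qquad\text{for all }\theta\in\Theta. \tag{4}
$$

**Step 2: the fluctuation.** Let $X_i(\theta)=f_\theta(Y_i)+K(\theta)$. These functions are centred and vanish at $0$. They have Lipschitz constants $L_i=\ell(Y_i)+P_0\ell$, and $\mathbb EL_i^2\le4B$. Define

$$
W_n=\max_\theta\Big\{\Big|\sum_{i=1}^nX_i(\theta)\Big|-\frac{an}{2}|\theta|^2\Big\}.
$$

This is the larger of the two maxima in the Lemma for $(X_i)$ and for $(-X_i)$, with $\lambda=an/2$. Each is nonnegative (take $\theta=0$) and has mean at most $4\pi dB/a$. Thus $W_n\ge0$ and $\mathbb EW_n\le8\pi dB/a$.

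**Step 3: conclusion.** Since $\log(\mathcal L(\theta)/\mathcal L(0))=\sum_iX_i(\theta)-nK(\theta)$, inequality (4) gives, for all $\theta\in\Theta$,

$$
-W_n-\Big(B+\frac a2\Big)n|\theta|^2\ \le\ \log\frac{\mathcal L(\theta)}{\mathcal L(0)}\ \le\ W_n-\frac{an}{2}|\theta|^2 . \tag{5}
$$

Use the lower bound at $\hat\theta$ and the upper bound at $\theta$:

$$
\frac{an}{2}|\theta|^2\ \le\ \log T_n(\theta)+2W_n+\Big(B+\frac a2\Big)n|\hat\theta|^2 . \tag{6}
$$

On $C_n$ we have $\log T_n(\theta)\le\log(1/\alpha)$, and (1) follows.

Finally, $W_n=O_p(1)$ by Markov's inequality. If also $n|\hat\theta|^2=O_p(1)$, then (1) gives

$$
n(\operatorname{diam}C_n)^2\le \frac8a\log(1/\alpha)+O_p(1),
$$

where the last term does not depend on $\alpha$. Since $\log(1/\alpha)\ge\log(1/\alpha_0)>0$ for $\alpha\le\alpha_0$, the stated rate follows. ∎

## 4. Two by-products

Neither of the following is needed for the theorem.

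**The maximum likelihood estimator.** Let $\hat\theta$ maximize the likelihood of the second half of the sample. Its log-likelihood ratio against $\theta^*$ on that half is nonnegative. The upper bound in (5), applied to that half, therefore gives

$$
\mathbb E|\hat\theta-\theta^*|^2\le \frac{16\pi dB}{a^2n}.
$$

So the MLE satisfies the consistency hypothesis, a classical fact quoted in [1]. Inserting this bound in (1) gives, for every $n$,

$$
\mathbb E(\operatorname{diam}C_n)^2\ \le\ \frac{8\log(1/\alpha)}{an}+\frac{64\pi dB}{a^2n}\Big(3+\frac{2B}{a}\Big). \tag{7}
$$

We do not claim that the constants, or their dependence on the dimension, are optimal.

**Cross-fitting and many splits.** The paper [1] also proposes averaging the statistics $T_{n,1},\dots,T_{n,m}$ from several splits. Suppose each split is into equal halves, is chosen independently of the data, and uses the MLE. By concavity of the logarithm,

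$$
\frac1m\sum_jT_{n,j}(\theta)\le\frac1\alpha\quad\Longrightarrow\quad\frac1m\sum_j\log T_{n,j}(\theta)\le\log\frac1\alpha .
$$

Averaging (6) over the splits then gives (1), with $W_n$ and $|\hat\theta-\theta^*|^2$ replaced by their averages over the splits. These averages obey the same bounds in expectation. Hence (7) holds unchanged for every $m$, including for the cross-fit and all-splits confidence sets.
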